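\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gap}{Gap}

\begin{document}

\title{On Inclusion and Equivalence of HD0L Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that inclusion of HD0L languages is decidable, which solves the HD0L language
equivalence problem. Moreover, one HD0L language is contained in another exactly when
the first sequence is obtained from the second by an $\NN$-rational change of index.
\end{abstract}

\section{Introduction}

Languages generated by iterating a morphism are among the basic objects of the theory of
L systems (see \cite{RS}). We consider the problem of comparing two such languages.

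Let $A$ and $\Delta$ be finite alphabets, let $\varphi\colon A^*\to A^*$ and
$\psi\colon A^*\to\Delta^*$ be morphisms, possibly erasing, and let $w\in A^*$. The words
$u_n=\psi(\varphi^n(w))$, where $n\in\NN=\{0,1,2,\ldots\}$, form an \emph{HD0L sequence} $u$.
The set $L(u)=\{u_n: n\in\NN\}$ is an \emph{HD0L language}. If $\psi$ is the identity, one
speaks of \emph{D0L} sequences and languages. A sequence of integers is \emph{$\NN$-rational}
if it is the sequence of lengths of an HD0L sequence. Equivalently, it has the form $\ell M^nc$
for a row $\ell$, a square matrix $M$ and a column $c$ with entries in $\NN$.

Equality of sequences, term by term, is decidable. This is due to Culik and Fri\v s \cite{CF}
in the D0L case; for the HD0L case see \cite{Ru86,Ho00}. Equality of languages is a different
question, since the same words may be listed in another order and with repetitions.
For D0L languages, Nielsen \cite{Ni} reduced it to equality of sequences, and Ruohonen \cite{Ru79}
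proved that inclusion is also decidable. If several morphisms may be iterated in any order,
equality of languages is undecidable \cite{Ro}. The HD0L case has, to our knowledge, remained
open, even for $|\Delta|=1$. The closest results are those of Honkala \cite{Ho05}, who decided
equality of HD0L languages whose length sequences are D0L length sequences, and of Honkala and
Ruohonen \cite{HR}, who decided whether two $\NN$-rational sequences take the same values with the
same multiplicities. Our main result has no restriction on the morphisms.

\begin{theorem}\label{main}
Given HD0L sequences $u$ and $v$, it is decidable whether $L(u)\subseteq L(v)$.
In particular, it is decidable whether $L(u)=L(v)$.
\end{theorem}

Finitely many HD0L sequences can be interleaved into one, so systems with finitely many axioms
are covered as well. The proof also shows why an inclusion holds when it does, and it extends
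the result of \cite{HR} to all alphabets.

\begin{theorem}\label{reindex}
Let $u$ and $v$ be HD0L sequences. Then $L(u)\subseteq L(v)$ if and only if there is an
$\NN$-rational sequence $R$ such that $u_n=v_{R(n)}$ for all $n\in\NN$.
\end{theorem}

\begin{theorem}\label{mult}
Given HD0L sequences $u$ and $v$, it is decidable whether every word occurs as a term of $u$
and as a term of $v$ the same number of times.
\end{theorem}

The main difficulty is that $R$ need not be piecewise linear. A fast sequence can run inside a
sequence of polynomial growth, as in Section~\ref{example}, and then a test for equality of
sequences does not apply.

We overcome this with the idea behind Devyatov's theorem on the subword complexity of morphic
sequences \cite{De}. He builds up blocks of polynomially growing letters order by order. At each
step either the periodic pieces of the blocks fit together, or there appears a \emph{series of
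obstacles}: maximal periodic factors of one period and of growing lengths. Obstacles are visible
in the word itself, whatever morphisms produced it. In \cite{De} they are used to count subwords.
We use them to bound the index of a word: the $n$th term of any HD0L sequence has obstacles of only
$O(n)$ different lengths.

To state the steps of the proof, call a set $a\NN+b$ with $a\ge1$, $b\ge0$ a \emph{progression}, and
call $(u_{an+b})_{n\in\NN}$ a \emph{section} of $u$. Sections of HD0L sequences are HD0L sequences.
To \emph{split} a sequence is to partition $\NN$ into a finite set and finitely many progressions and
to take the corresponding sections. In Section~\ref{prelim} we define \emph{normal} sequences, their
\emph{degree} of growth, and \emph{negligible} sets of integers. In Section~\ref{defects} we define
\emph{flat} sequences, whose terms consist of a fixed number of periodic pieces of polynomial lengths,
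and \emph{obstructed} sequences, whose $m$th term has obstacles of $\Omega(m)$ different lengths.

\begin{proposition}\label{alternative}
An HD0L sequence with polynomially bounded lengths splits into sections each of which is flat or
obstructed.
\end{proposition}

\begin{proposition}\label{clock}
Let $u$ be an HD0L sequence and let $v$ be obstructed. There is a constant $C$ such that $u_n=v_m$
implies $m\le C(n+1)$.
\end{proposition}

So only a flat sequence can contain a sequence of larger degree, and there the question becomes one
about integers. A \emph{match} from $u$ to $v$ on the progression $a\NN+b$ is an identity, valid for all
$n\in\NN$, of one of two kinds:
\begin{enumerate}
\item a \emph{linear match} $u_{an+b}=v_{cn+d}$, where $c,d\in\NN$;
\item a \emph{flat match} $u_{an+b}=v_{cR(n)+d}$, where $(v_{cm+d})_{m\in\NN}$ is a flat section of $v$
and $R$ is $\NN$-rational.
\end{enumerate}
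Put $S(u,v)=\{n\in\NN: u_n\in L(v)\}$.

\begin{proposition}\label{samedegree}
Let $u$ and $v$ be normal. If $\deg u<\deg v$, then $S(u,v)$ has density zero. If $\deg u=\deg v$, then
$S(u,v)$ is the union of a set of density zero and finitely many progressions carrying linear matches.
\end{proposition}

\begin{proposition}\label{flatcase}
Let $u$ and $v$ be normal and let $v$ be flat. Then $S(u,v)$ is the union of a negligible set and
finitely many progressions carrying flat matches.
\end{proposition}

The algorithm never has to locate the exceptional indices in these two statements. This matters, because
deciding whether $S(u,v)$ is empty contains the Skolem problem: take $u_n=0^n1^{U(n)}$ and
$v_n=0^n1^{V(n)}$ with $\NN$-rational $U$ and $V$. We obtain no bound on the running time.

\section{Preliminaries}\label{prelim}

Letters of a word are numbered from $0$. A set $S\subseteq\NN$ is \emph{ultimately periodic} if it is the
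union of a finite set and finitely many progressions. It has \emph{density zero} if
$|S\cap[0,N]|=o(N)$. We call $S$ \emph{negligible} if every progression contains a progression $\Pi$ such
that $S\cap\Pi$ has density zero. Sets of density zero are negligible. Negligible sets are closed under
subsets, finite unions, and the maps $n\mapsto an+b$. A negligible set contains no progression, so
\emph{an ultimately periodic negligible set is finite}.

By a \emph{recurrence sequence} we mean a sequence of algebraic numbers satisfying a linear recurrence
with constant coefficients. Such sequences are effectively closed under sums, products, sections and
interleaving, and one can test whether one of them is identically zero. For large $n$, a recurrence sequence
is either zero or of the form
\begin{equation}\label{exppoly}
P_0(n)\theta_0^n+P_1(n)\theta_1^n+\dots+P_s(n)\theta_s^n,
\end{equation}
with distinct nonzero $\theta_i\in\Qb\subset\mathbb C$ and nonzero $P_i\in\Qb[X]$. We call it
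\emph{dominated} if it is eventually zero, or if $\theta_0$ is a positive real number and
$\theta_0>|\theta_i|$ for all $i\ge1$.

We use four known theorems. The three parts of the first one can be found in \cite[Chapters 6--8]{BR}.

\begin{theorem}\label{lrs}
\begin{enumerate}
\item (Skolem--Mahler--Lech.) The set of zeros of a recurrence sequence is ultimately periodic.
\item (Fatou.) A recurrence sequence of integers satisfies a monic recurrence over $\ZZ$. Hence it is
ultimately periodic modulo every positive integer.
\item (Berstel, Soittola \cite{So}.) A sequence of nonnegative integers is $\NN$-rational if and only if it
splits into dominated recurrence sequences.
\end{enumerate}
\end{theorem}

In particular, a sequence of nonnegative integers that splits into $\NN$-rational sections is $\NN$-rational.

\begin{theorem}[\cite{Ru86,Ho00}]\label{seqeq}
Given HD0L sequences $u$ and $v$, it is decidable whether $u_n=v_n$ for all $n$.
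\end{theorem}

\begin{theorem}[Bell, Ghioca, Tucker \cite{BGT}]\label{noether}
Let $\Phi$ be a continuous map of a Noetherian topological space to itself, let $x$ be a point, and let $W$ be
a closed subset. Then $\{n\in\NN:\Phi^n(x)\in W\}$ is the union of finitely many progressions and a set of
density zero.
\end{theorem}

For a tuple $Z=(Z_1,\ldots,Z_r)$ and an integer $e$, write $Z^e=(Z_1^e,\ldots,Z_r^e)$.

\begin{theorem}[Zannier {\cite[Theorem 1]{Za}}]\label{hilbert}
Let $k$ be a number field, and let $\delta=(\delta_1,\ldots,\delta_r)$ consist of multiplicatively independent
elements of $k^*$. Let $g\in k[X,Z^{\pm1},Y]$ be monic of degree at least $2$ in $Y$. Suppose that
$g(X,Z^e,Y)$ is irreducible over $\Qb$ for every $e\ge1$. Then there is a progression on which the polynomials
$g(n,\delta^n,Y)$ have no root in $k$.
\end{theorem}

In \cite{Za} this is stated for covers of $\mathbb G_m^r\times\mathbb G_a$ and Zariski dense cyclic subgroups.
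Here the cover is $g=0$, and the subgroup is generated by $(\delta,1)$. The case $r=0$ follows by adding an unused
variable.

We also need three elementary lemmas of a standard kind. In them, $u_n=\psi\varphi^n(w)$.

\begin{lemma}\label{regular}
If $K$ is a regular language, then $\{n:u_n\in K\}$ is ultimately periodic and can be computed.
\end{lemma}

\begin{proof}
Let $\mu$ be a morphism to a finite monoid recognizing $K$. The morphisms $\mu\psi\varphi^n$ belong to a finite
set, and each of them determines the next one.
\end{proof}

\begin{lemma}\label{count}
Let some transitions of a complete deterministic finite automaton be marked. The number of times a marked transition
is used in the run on $u_n$ is an $\NN$-rational sequence, and a recurrence for it can be computed.
\end{lemma}

\begin{proof}
Let $\eta_n$ be the list of the state transformations induced by the words $\psi\varphi^n(a)$, $a\in A$. As in
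Lemma~\ref{regular}, the sequence $\eta_n$ is effectively ultimately periodic. Let $c_n(q,a)$ be the count for the word
$\psi\varphi^n(a)$ read from the state $q$. Cut $\psi\varphi^{n+1}(a)$ according to the letters of $\varphi(a)$. This
gives $c_{n+1}=M(\eta_n)c_n$, where the matrix $M(\eta_n)$ has entries in $\NN$ and depends only on $\eta_n$. In the
same way, the count for $u_n$ is $\ell(\eta_n)c_n$. So the sequence splits into computable sections of the form
$\ell M^nc$.
\end{proof}

An HD0L sequence $u$ is called \emph{normal} if $|u_n|$ is strictly increasing, is given for all $n\ge0$ by a dominated
expression \eqref{exppoly}, and either $\theta_0>1$ or $|u_n|$ is a polynomial in $n$. Its \emph{degree} $\deg u$ is
$\infty$ in the first case and is the degree of the polynomial in the second. A section of a normal sequence is normal
of the same degree.

\begin{lemma}\label{split}
A polynomially bounded $\NN$-rational sequence splits into polynomials. Every HD0L sequence splits into constant and
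normal sections.
\end{lemma}

\begin{proof}
By Theorem~\ref{lrs}, it suffices to consider a dominated sequence of nonnegative integers. If $\theta_0\le1$, then its
finite differences of some order are integers tending to $0$. So the sequence is eventually a polynomial, and hence is
eventually constant or eventually strictly increasing. If $\theta_0>1$, then it grows exponentially and is eventually
strictly increasing. Finally, an HD0L sequence of constant length takes finitely many values, and it splits into constant
sections by Lemma~\ref{regular}.
\end{proof}

\section{Defects and Gaps}\label{defects}

Let $z$ be a word and let $p\ge1$. A position $i\ge p$ of $z$ is a \emph{$p$-defect} if $z_i\ne z_{i-p}$. The difference
between two consecutive $p$-defects is a \emph{$p$-gap}, and $\Gap_p(z)\subset\NN$ denotes the set of all $p$-gaps.
If $i<j$ are consecutive $p$-defects, then the factor $z_{i-p+1}\ldots z_{j-1}$ has period $p$, and this period extends
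neither to the left nor to the right. Thus gaps record the lengths of the factors that serve as obstacles in \cite{De}.

\begin{lemma}\label{gaps}
\begin{enumerate}
\item If $x$ is a factor of $z$, then $\Gap_p(x)\subseteq\Gap_p(z)$.
\item The word $xy$ has at most $p$ more $p$-defects than $x$ and $y$ together, and $\Gap_p(xy)$ has at most $p+1$
elements outside $\Gap_p(x)\cup\Gap_p(y)$.
\item A word has at most $h$ times as many $hp$-defects as $p$-defects.
\item Reversal changes neither the number of $p$-defects nor the set of $p$-gaps.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from the first $p$ positions of a factor, a position is a defect of the factor exactly if it is a defect of the whole
word. This gives the first two claims. If $i$ is an $hp$-defect, then one of $i,i-p,\ldots,i-(h-1)p$ is a $p$-defect, which
gives the third. Reversal replaces each defect $i$ by $|z|-1+p-i$.
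\end{proof}

Let $i_1<\dots<i_l$ be all the $p$-defects of $z$. The \emph{$p$-shape} of $z$ consists of its prefix of length
$\min(p,|z|)$ and the list of letters $z_{i_1},\ldots,z_{i_l}$. The \emph{$p$-coordinates} of $z$ are the numbers
$i_1,\ldots,i_l,|z|$. Reading from the left, one recovers $z$ from its $p$-shape and $p$-coordinates. The words of a given
$p$-shape form a regular language, since an automaton that remembers the last $p$ letters detects the defects.

A sequence of words $v$ is called \emph{flat} if, for some $p$, all $v_m$ have the same $p$-shape and each $p$-coordinate of
$v_m$ is a polynomial in $m$. It is called \emph{obstructed} if there are $p\ge1$ and $\varepsilon>0$ such that
$|\Gap_p(v_m)|\ge\varepsilon m$ for all large $m$. Both properties pass to sections.

\begin{lemma}\label{coordinates}
If all terms of an HD0L sequence have the same $p$-shape, then each $p$-coordinate is an $\NN$-rational sequence with a
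computable recurrence. An HD0L sequence with polynomially bounded lengths and a bounded number of $p$-defects splits into
flat sections.
\end{lemma}

\begin{proof}
Take an automaton that remembers the last $p$ letters and counts defects up to $j$. Mark the transitions after which fewer
than $j$ defects have been seen. The number of marked transitions in a run is $i_j$, so Lemma~\ref{count} gives the first
claim.

In the second claim only finitely many shapes occur. By Lemma~\ref{regular}, the sequence splits into sections of constant
shape. Their coordinates are $\NN$-rational and polynomially bounded, and it remains to apply Lemma~\ref{split}.
\end{proof}

The next proof counts what is created at the cuts of a derivation, as is usual in lower bounds for straight-line programs
(cf.~\cite{Ch}).

\begin{proof}[Proof of Proposition \ref{clock}]
Let $p$ and $\varepsilon$ show that $v$ is obstructed. Write $u_n=\psi\varphi^n(w)$ and put
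$G_n=\bigcup_{a\in A}\Gap_p(\psi\varphi^n(a))$. The word $\psi\varphi^{n+1}(a)$ is a product of $|\varphi(a)|$ words of the
form $\psi\varphi^n(b)$. By Lemma~\ref{gaps},
$$
|G_{n+1}|\le|G_n|+(p+1)\sum_{a\in A}|\varphi(a)|,\qquad |\Gap_p(u_n)|\le|G_n|+(p+1)|w|.
$$
Hence $|\Gap_p(u_n)|=O(n+1)$. If $u_n=v_m$ and $m$ is large, this number is at least $\varepsilon m$.
\end{proof}

\section{Sequences of Polynomial Growth}\label{polynomial}

In this section we prove Proposition~\ref{alternative}. For $z\in A^*$, write $z^{(m)}=\psi\varphi^m(z)$. We say that $z$ is
\emph{tame} if, for some $p$, the number of $p$-defects of $z^{(m)}$ is bounded in $m$. We say that $z$ is \emph{obstructed} if
the sequence $z^{(m)}$ is. By Lemma~\ref{gaps}, a product of tame words is tame, and a word containing an obstructed letter is
obstructed.

The following lemma is the step from one order of growth to the next. It is our counterpart of the alternative in
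\cite[Section 7]{De}.

\begin{lemma}\label{step}
Let $\varphi$ and $\psi$ be nonerasing. Let $y$ be a tame word such that $|y^{(m)}|$ is polynomially bounded, and put
$Y_m=y^{(0)}y^{(1)}\ldots y^{(m-1)}$. Then either the number of $p$-defects of $Y_m$ is bounded for some $p$, or the sequence
$Y_m$ is obstructed.
\end{lemma}

\begin{proof}
We may suppose that $y$ is nonempty. Then the words $Y_m$ are prefixes of an infinite word $Y$. If $Y$ has finitely many
$p$-defects for some $p$, we are done. Suppose that this is not so.

The lengths $|\varphi^m(y)|$ are nondecreasing. If they were bounded, the sequence $\varphi^m(y)$ would be ultimately periodic,
and so would the word $Y$. Therefore $|y^{(m)}|\to\infty$.

Fix $p$ showing that $y$ is tame. Since $Y$ has infinitely many $p$-defects, the word $y^{(m)}y^{(m+1)}$ has a $p$-defect for
infinitely many $m$. By Lemma~\ref{regular}, it has one for all $m$ in a progression $h\NN+b$, and we may take $h\ge3$. Put
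$$
Z_t=y^{(ht+b)}\,y^{(ht+b+1)}\ldots y^{(ht+b+h+1)}.
$$
This is an HD0L sequence in $t$ with polynomially bounded lengths and a bounded number of $p$-defects.

The word $Z_t$ has a defect within its first two factors and another within its last two. The whole factor $y^{(ht+b+2)}$ lies
between these defects. As the number of defects is bounded, the largest $p$-gap of $Z_t$ tends to infinity.

By Lemma~\ref{coordinates}, the sequence $Z_t$ has a flat section. Its gaps are given by finitely many polynomials, and one of them
must be nonconstant. This polynomial takes each value a bounded number of times. So the words $Z_t$ with $t\le T$ have
$\Omega(T)$ different gaps altogether. Finally, $Z_t$ is a factor of $Y_m$ whenever $ht+b+h+1<m$. By Lemma~\ref{gaps},
$|\Gap_p(Y_m)|=\Omega(m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alternative}]
Let the sequence be $v_m=\psi\varphi^m(w)$. We first improve the morphisms. Choose $h\ge1$ such that the $h$th power of the Boolean
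matrix of the relation ``$b$ occurs in $\varphi(a)$'' is idempotent. It suffices to treat the sections $(v_{hm+h+j})_m$ with
$0\le j<h$. So we replace $\varphi$, $\psi$, $w$ by $\varphi^h$, $\psi\varphi^h$, $\varphi^j(w)$.

Now the set of letters of $\varphi^m(a)$ is the same for all $m\ge1$, and $a^{(m)}$ is empty either for all $m\ge0$ or for none. The
image of a letter of the first kind contains only letters of that kind. Deleting these letters from $w$ and from all images does not
change the sequence, and it makes $\varphi$ and $\psi$ nonerasing. We also discard the letters that occur in no $\varphi^m(w)$.

Each $|\varphi^m(a)|$ is then polynomially bounded, so no $\varphi^m(a)$ contains $a$ twice. Write $a\to b$ if $b$ occurs in
$\varphi(a)$. This relation is transitive. If we had $a\to b\to a$ with $a\ne b$, then $\varphi(a)$ would contain both $a$ and $b$, and
$\varphi^2(a)$ would contain $a$ twice. So the alphabet can be ordered in such a way that each $\varphi(a)$ either consists of letters
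smaller than $a$, or equals $xay$, where $x$ and $y$ consist of letters smaller than $a$.

We prove by induction along this order that every letter $a$ is tame or obstructed. If $\varphi(a)$ consists of smaller letters, this
follows from $a^{(m+1)}=\varphi(a)^{(m)}$. If $\varphi(a)=xay$, then
$$
a^{(m)}=x^{(m-1)}\ldots x^{(1)}x^{(0)}\;\psi(a)\;y^{(0)}y^{(1)}\ldots y^{(m-1)}.
$$
If $x$ or $y$ is obstructed, then so is $a$. Otherwise both are tame. Apply Lemma~\ref{step} to the product on the right of $\psi(a)$,
and its mirror image to the product on the left. If one of the two products is obstructed, then so is $a$. If neither is, then $a$ is
tame by Lemma~\ref{gaps}.

Thus $w$ is obstructed or tame. In the second case $v$ splits into flat sections by Lemma~\ref{coordinates}.
\end{proof}

\section{Linear Matches}\label{linear}

Here we compare growth rates in order to reduce a question about languages to one about sequences. For D0L systems this method goes
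back to \cite{Ni} and \cite{BN}.

\begin{lemma}\label{line}
Let $u$ and $v$ be normal of the same degree. There are rational numbers $\rho>0$ and $\gamma$ such that, for $n$ outside a set of
density zero, $|u_n|=|v_m|$ implies $m=\rho n+\gamma$.
\end{lemma}

\begin{proof}
Let $T$ be the set of those $n$ for which $|u_n|=|v_m|$ has a solution $m=m(n)$. The solution is unique. If $T$ has density zero, there
is nothing to prove, so suppose it does not. We claim that, as $n\to\infty$ in $T$,
\begin{equation}\label{asym}
m(n)=\rho n+\sigma\log n+\gamma+o(1)
\end{equation}
with real constants $\rho>0$, $\sigma$, $\gamma$.

If the common degree $d$ is finite, then $|u_n|^{1/d}=\alpha n+\alpha'+o(1)$ with $\alpha>0$, and similarly for $v$. This gives
\eqref{asym} with $\sigma=0$. If the degree is infinite, taking logarithms gives
$$
n\log\lambda+s\log n=m\log\mu+t\log m+\alpha+o(1)
$$
with constants $\lambda,\mu>1$ and $s,t,\alpha$. So $m\sim\rho n$ for $\rho=\log\lambda/\log\mu$. Substituting
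$\log m=\log n+\log\rho+o(1)$, we get \eqref{asym}.

Since $T$ does not have density zero, there is $h\ge1$ such that $n,n+h\in T$ for infinitely many $n$. For these $n$, the integers
$m(n+h)-m(n)$ tend to $\rho h$. Hence $\rho h\in\ZZ$, and the distance from $f(n)=h(\sigma\log n+\gamma)$ to $\ZZ$ tends to $0$ along $T$.

Suppose that $\sigma\ne0$. On $[N,2N]$ the function $f$ is monotone, it changes by $h|\sigma|\log2$ in total, and it changes by at least
$h|\sigma|/(2N)$ at each step. So it is within $\varepsilon$ of an integer at $O(\varepsilon N+1)$ integer points, with an implied
constant independent of $\varepsilon$ and $N$. Then $T$ has density zero, a contradiction.

Thus $\sigma=0$. The integers $h(m(n)-\rho n)$ tend to $h\gamma$, so they equal $h\gamma$ for all large $n\in T$.
\end{proof}

\begin{lemma}\label{coincide}
For HD0L sequences $u$ and $v$, the set $\{n:u_n=v_n\}$ is the union of finitely many progressions and a set of density zero.
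\end{lemma}

\begin{proof}
Taking the disjoint union of the two inner alphabets, write $u_n=\psi\varphi^n(w)$ and $v_n=\psi\varphi^n(w')$. Let
$\Delta=\{1,\ldots,q-1\}$ with $q\ge2$. The assignment
$j\mapsto\left(\begin{smallmatrix}q&j\\0&1\end{smallmatrix}\right)$ defines an injective morphism $\iota$ from $\Delta^*$ to matrices.

Consider the space of all tuples $(M_a)_{a\in A}$ of complex $2\times2$ matrices, with the Zariski topology. For $z\in A^*$, let $M_z$ be
the corresponding product. The map $\Phi\colon(M_a)_a\mapsto(M_{\varphi(a)})_a$ is polynomial, and $\Phi^n$ sends $(\iota\psi(a))_a$ to
$(\iota\psi\varphi^n(a))_a$. Apply Theorem~\ref{noether} to the closed set given by $M_w=M_{w'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{samedegree}]
Different elements $n\le N$ of $S(u,v)$ give different indices $m$ with $|v_m|\le|u_N|$. If $\deg u<\deg v$, there are only $o(N)$ such
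indices.

If the degrees are equal, take the line $m=\rho n+\gamma$ from Lemma~\ref{line}. If it meets $\NN^2$, then its points in $\NN^2$ are
$(at+b,ct+d)$, $t\in\NN$, for suitable $a,c\ge1$ and $b,d\ge0$. Apply Lemma~\ref{coincide} to the sections $(u_{at+b})_t$ and
$(v_{ct+d})_t$.
\end{proof}

\section{Flat Matches}\label{flat}

We need to know when the length of $u_n$ is a value of a given polynomial. The next lemma is a variant of the theorem of Ferretti and
Zannier \cite{FZ} on algebraic equations in recurrence sequences. We need to account for almost all solutions, and to show that they
form $\NN$-rational sequences.

\begin{lemma}\label{roots}
Let $u$ be normal and let $Q\in\QQ[Y]$ be nonconstant. There are finitely many progressions $a_j\NN+b_j$ and $\NN$-rational sequences $R_j$
with the following property. For $n$ outside a negligible set, every solution $(n,m)\in\NN^2$ of $Q(m)=|u_n|$ equals $(a_jt+b_j,R_j(t))$
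for some $j$ and $t$.
\end{lemma}

\begin{proof}
Write $|u_n|$ in the form \eqref{exppoly}. Let $h$ be the order of the torsion subgroup of the multiplicative group generated by the
$\theta_i$. Passing to the sections modulo $h$, we may suppose that this group is free abelian. Let $\beta=(\beta_1,\ldots,\beta_r)$ be a
basis. Then $|u_n|=F(n,\beta^n)$ for some $F\in\Qb[X,Z^{\pm1}]$.

Let $d$ be the degree and $c$ the leading coefficient of $Q$. For each $D\ge1$, factor
$$
Q(Y)-F(X,Z^D)=c\,g_1\ldots g_l
$$
into irreducible elements of $\Qb[X,Z^{\pm1},Y]$ that are monic in $Y$. We always have $l\le d$, so we can fix $D$ for which $l$ is maximal.
Then each $g_i(X,Z^e,Y)$ is irreducible for every $e\ge1$.

Choose $\delta$ with $\delta^D=\beta$. Its entries are multiplicatively independent. Let $k$ be a number field containing these entries and
the coefficients of all $g_i$. If $Q(m)=|u_n|$, then $g(n,\delta^n,m)=0$ for one of the factors $g=g_i$. We consider each factor separately.

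\emph{Case 1: $g$ has degree at least $2$ in $Y$.} Let $a\NN+b$ be any progression. The polynomial
$g(aX+b,\delta_1^bZ_1,\ldots,\delta_r^bZ_r,Y)$ and the tuple $\delta^a$ satisfy the hypotheses of Theorem~\ref{hilbert}. Indeed, after the
substitution of $Z^e$ for $Z$, this polynomial differs from $g(X,Z^e,Y)$ by an affine change of $X$ and a rescaling of the $Z_i$ over $\Qb$.
So $a\NN+b$ contains a progression on which $g(n,\delta^n,Y)$ has no root in $k$. Thus this factor contributes a negligible set of
indices~$n$.

\emph{Case 2: $g=Y-H(X,Z)$.} Then $m=R(n)$, where $R(n)=H(n,\delta^n)$ is a recurrence sequence with values in $k$. Also $Q(H)=F(X,Z^D)$. We
first show that
\begin{equation}\label{top}
R(n)=P(n)\theta^n+(\text{terms with bases of smaller modulus}),
\end{equation}
where $P\ne0$ and $\theta^d=\theta_0$.

If $\theta_0=1$, then $r=0$ and $R$ is a nonconstant polynomial, so \eqref{top} holds. Let $\theta_0>1$. Give the monomial
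$X^iZ_1^{e_1}\ldots Z_r^{e_r}$ the weight $|\delta_1^{e_1}\ldots\delta_r^{e_r}|$. Call the sum of the terms of largest weight in a nonzero
Laurent polynomial its top part. The top part of a product is the product of the top parts. As $|u_n|$ is dominated, the top part of
$F(X,Z^D)$ is $P_0(X)$ times a single monomial in $Z$, whose value at $\delta$ is $\theta_0$. So the top part $H_0$ of $H$ has weight greater
than $1$, and $cH_0^d$ equals the top part of $F(X,Z^D)$. By unique factorization, $H_0$ is also a polynomial in $X$ times a single monomial in
$Z$. This proves \eqref{top}.

The number $R(n)$ is rational exactly when $[k:\QQ]R(n)-\operatorname{Tr}_{k/\QQ}R(n)=0$. By the Skolem--Mahler--Lech theorem, the set of such
$n$ is ultimately periodic. Up to a finite set, partition it into progressions with differences divisible by $d$.

By \eqref{top}, the section of $R$ on each of these progressions is dominated. Its values are real, so its sign is eventually constant. They
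are also rational roots of the polynomials $Q(Y)-|u_n|$, so they have a common denominator $q$. By Theorem~\ref{lrs}, the section of $qR$ is
ultimately periodic modulo $q$. Hence $\{n:R(n)\in\NN\}$ is the union of a finite set and finitely many progressions on which $R$ is dominated.
On each of them $R$ is $\NN$-rational, again by Theorem~\ref{lrs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flatcase}]
Let $p$ show that $v$ is flat, and let $Q_1(m),\ldots,Q_l(m)$ be the $p$-coordinates of $v_m$. The last polynomial $Q_l(m)=|v_m|$ is nonconstant
since $v$ is normal. By Lemma~\ref{regular}, the set of $n$ for which $u_n$ has the same $p$-shape as the terms of $v$ is ultimately periodic.
Passing to sections, we may suppose that it is all of $\NN$.

By Lemma~\ref{coordinates}, the $p$-coordinates $U_1(n),\ldots,U_l(n)$ of $u_n$ are recurrence sequences. We have $u_n=v_m$ if and only if
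$U_i(n)=Q_i(m)$ for all $i$. Apply Lemma~\ref{roots} to the last of these equations. Outside a negligible set of $n$, only the pairs
$(n,m)=(a_jt+b_j,R_j(t))$ remain. For a fixed $j$, such a pair satisfies $u_n=v_m$ exactly if $t$ is a common zero of the recurrence sequences
$$
U_i(a_jt+b_j)-Q_i(R_j(t)),\qquad 1\le i\le l.
$$
The common zeros form an ultimately periodic set, and each progression in it gives a flat match.
\end{proof}

\section{Inclusion of Languages}\label{final}

We now combine the four propositions. Note that a match between a section of $u$ and a section of $v$ is also a match from $u$ to $v$.

\begin{lemma}\label{cover}
For any HD0L sequences $u$ and $v$, the set $S(u,v)$ is the union of a negligible set and finitely many progressions carrying matches. If
$L(u)\subseteq L(v)$, then these progressions cover all but finitely many elements of $\NN$.
\end{lemma}

\begin{proof}
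Split $u$ and $v$ into constant and normal sections. By Proposition~\ref{alternative}, we may suppose that each section of $v$ of finite degree is
flat or obstructed.

A constant section of $u$ either contributes nothing to $S(u,v)$, or carries a linear match with $c=0$. Let $u'$ be a normal section of $u$. Its terms
are distinct, and $v$ takes only finitely many values outside its normal s. So it suffices to describe $S(u',v')$ for each normal section $v'$
of $v$.

If $\deg u'\le\deg v'$, use Proposition~\ref{samedegree}. Otherwise $d=\deg v'$ is finite. If $v'$ is flat, use Proposition~\ref{flatcase}. If $v'$ is
obstructed, then Proposition~\ref{clock} gives $|u'_n|=O(n^d)$ for $n\in S(u',v')$. Since $\deg u'>d$, this set is finite.

If $S(u,v)=\NN$, then the complement of the union of the progressions is ultimately periodic and negligible. Hence it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reindex}]
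The condition is clearly sufficient. Conversely, refine the progressions of Lemma~\ref{cover} so that they are disjoint and still cover all but
finitely many indices. On each of them, the match gives an $\NN$-rational choice of $R$. For each remaining $n$, choose any $R(n)$ with
$u_n=v_{R(n)}$. The resulting sequence splits into $\NN$-rational sections, so it is $\NN$-rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First we show that a proposed match can be verified. For a linear match this is Theorem~\ref{seqeq}. Let a flat match be proposed together with $p$, a
$p$-shape, and polynomials $Q_i\in\QQ[Y]$. Using Lemma~\ref{regular}, check that all $u_{an+b}$ and all $v_{cm+d}$ have this shape. Using
Lemma~\ref{coordinates}, compute recurrences for their coordinates $U_i(n)$ and $V_i(m)$. Then check that the recurrence sequences $V_i(m)-Q_i(m)$ and
$U_i(n)-Q_i(R(n))$ are identically zero. The sequence $R$ is given in the form $\ell M^nc$ over $\NN$, so no test of its sign is needed.

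Membership of a given word in $L(v)$ is decidable by Lemma~\ref{regular}. Now run two searches in parallel. The first looks for an $n$ with
$u_n\notin L(v)$. The second looks for finitely many matches whose progressions cover all but finitely many indices, and such that $u_n\in L(v)$ for
every uncovered index $n$. The first search succeeds exactly if the inclusion fails. By Lemma~\ref{cover}, the second succeeds exactly if it holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
The multiplicity of a given word, an element of $\NN\cup\{\infty\}$, is computable by Lemma~\ref{regular}. So if the multiplicities differ, a search
will detect this.

Suppose that they agree. We claim that one can remove finitely many disjoint normal sections from $u$, and equally many disjoint sections from $v$
equal to them term by term, so that the remaining terms of both sequences take finitely many values. The multiplicities of the remaining terms then
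agree, because each word has been removed the same finite number of times on both sides. Such data can be verified by Theorem~\ref{seqeq} and
Lemma~\ref{regular}, and they prove that the original multiplicities agree. So the claim provides the second search.

Split both sequences into constant and normal sections, and use induction on the number of normal sections remaining in $u$. If there are none, we are
done. Otherwise let $u'$ be one of least degree. No remaining normal section of $v$ has smaller degree. Indeed, all but finitely many of its terms would
belong to the remaining normal sections of $u$, contrary to the first part of Proposition~\ref{samedegree}.

All but finitely many terms of $u'$ belong to the remaining normal sections of $v$. So, by Proposition~\ref{samedegree}, finitely many linear matches into
these sections cover the indices of $u'$ up to a set of density zero. This set is ultimately periodic, hence finite. Refine the progressions to make them
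disjoint. As the terms of $u'$ are distinct, the matched sections of $v$ are also disjoint. Remove the matched sections on both sides. The rest of $v$
still consists of finitely many terms and finitely many constant and normal sections, and $u$ has one normal section fewer.
\end{proof}

\section{An Example}\label{example}

We finish with two sequences that have the same lengths and lie on different sides of Proposition~\ref{alternative}. Let $\varphi(x)=xy$, $\varphi(y)=yz$,
$\varphi(z)=z$. Then
$$
\varphi^m(x)=x\,y\,yz\,yz^2\ldots yz^{m-1}.
$$
The morphism $x\mapsto1$, $y\mapsto0$, $z\mapsto0$ gives the flat sequence $v_m=1\,0^{m(m+1)/2}$. The morphism $x\mapsto1$, $y\mapsto1$, $z\mapsto0$ gives
the sequence $v'_m=1\,1\,10\,10^2\ldots10^{m-1}$. It is obstructed, since $\Gap_1(v'_m)$ contains $1,\ldots,m-2$.

Now iterate $r\mapsto r$, $s\mapsto s^4$, $t\mapsto t^2$ on the word $rsst$, and then map $r$ to $1$ and both $s$ and $t$ to $0$. We obtain the HD0L
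sequence
$$
u_n=1\,0^{2\cdot4^n+2^n}=v_{2^{n+1}}.
$$
Thus $L(u)\subseteq L(v)$, and the interleaving of $u$ and $v$ generates the same language as $v$. There is no linear match from $u$ to $v$, so flat matches
cannot be omitted from Lemma~\ref{cover}.

On the other hand, by Proposition~\ref{clock}, a normal sequence of degree greater than $2$ has only finitely many words in common with $v'$. In particular,
$(v'_{2^{n+1}})_n$ is not an HD0L sequence, although its terms have the same lengths as those of $u$.

\end{document}
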